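\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb,cite,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\Hb}{\overline{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{A Short Proof of the Equivalence of Additivity Properties for Zero-Error Source Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complementary graph entropy $\Hb$ is the optimal rate of zero-error source coding with side information at the decoder. Charpenay, Le Treust and Roumy proved that $\Hb$ is additive for the AND product of a family of probabilistic graphs if and only if it is additive for their disjoint union. We give a proof of this theorem in less than a page. It works with the expected length of an optimal one-shot code, which is exactly additive for disjoint unions, and uses nothing beyond the classical coding theorem for $\Hb$ and the law of large numbers. Both implications come from a single estimate: the additivity gap of the union lies between the smallest and the largest weight of the union, each multiplied by the additivity gap of the product. We also recover the corresponding equivalences for zero-error channel coding, and we show that each side of the estimate can be attained.
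\end{abstract}

\section{Introduction}

Zero-error information theory began with Shannon's paper \cite{Shannon56}, where a channel is replaced by a graph whose edges join the inputs that the receiver may confuse. Witsenhausen \cite{Witsenhausen76} used the same graph to study the compression of a source when only the decoder has side information. For variable-length codes, Alon and Orlitsky \cite{AO96} expressed the optimal rate as a limit over the AND powers of this graph. Koulgi et al. \cite{Koulgi03} identified the limit with the complementary graph entropy $\Hb$ of K\"{o}rner and Longo \cite{KL73}.

Several such problems can be combined in two natural ways. If all the sources emit a symbol at each instant, the graph is the AND product ($\wedge$). If one source, drawn at random and known to both terminals, emits at each instant, the graph is the disjoint union ($\sqcup$). In both cases the sources can be coded separately, and the question is whether this is optimal. Charpenay, Le Treust and Roumy showed that the answer is always the same in the two cases \cite[Theorem~3]{CLR}, \cite[Theorem~IV.8]{CLR23}. The purpose of this paper is to simplify the proof of their theorem.

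\subsection{Related Literature}

In \cite[Theorem~2]{Tuncel09}, Tuncel et al. proved that $\Hb$ is subadditive for both operations. The proof in \cite{CLR} that the two equality cases coincide goes through eight lemmas. It restricts the powers of a union to typical sets, and estimates the chromatic entropy of induced subgraphs and of unions of isomorphic graphs. This settles the case of uniform weights. General weights are then reached by proving, with a type-splitting lemma, that $\Hb$ is convex in the weights, and by a supporting hyperplane argument.

For the zero-error capacity $C_0$, the analogous equivalence is due to Wigderson and Zuiddam \cite{WZ} and to Schrijver \cite{Schrijver23}. Schrijver's proof is elementary. It treats the two implications separately, and relies on the additivity of the independence number and on Shannon's inequality for sums of channels. In \cite{LS}, Lavi and Sason built on it and also derived an inequality between the capacities of a product and of a union. In \cite{Vrana21}, Vrana extended Zuiddam's asymptotic spectrum duality \cite{Zuiddam19} to probabilistic graphs. This offers another route to the theorem, at the price of Strassen's duality theory, see Remark~\ref{rem:dual}.

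\subsection{Summary of the Contributions}

Let $D_\wedge$ and $D_\sqcup$ be the rates lost by separate coding, for the product and for the union with weights $P_A$. Theorem~\ref{th:main} states that
\begin{align}
\Big(\min_a P_A(a)\Big) D_\wedge \;\le\; D_\sqcup \;\le\; \Big(\max_a P_A(a)\Big) D_\wedge. \label{eq:intro}
\end{align}
When $P_A$ has full support, one gap thus vanishes if and only if the other does, which is the theorem of \cite{CLR}.

The proof rests on two observations. First, the one-shot code length $L$ of \cite{AO96}, unlike the chromatic entropy, is exactly additive for disjoint unions. This removes all the estimates on typical sets and on subgraphs. Second, $n$ symbols of the union contain a random number $N_a$ of symbols of each source $a$. Cutting all these numbers down to the smallest one, or raising them to the largest one, produces a power of the product. The two operations give the two sides of \eqref{eq:intro} for all weights at once, so no convexity argument is needed. The inequalities of \cite{Tuncel09} are not needed either, and follow from the proof.

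Several ingredients are borrowed. The expansion of a power of a union into products appears in \cite{CLR} and \cite{Schrijver23}. The use of an exactly additive one-shot quantity, and the completion of a product to a power of the full product, are modeled on \cite{Schrijver23}.

Sec.~\ref{sec:source} contains the theorem and its whole proof, in Sec.~\ref{sec:proof}. The remaining sections give consequences: Sec.~\ref{sec:channel} recovers the channel coding equivalences of \cite{CLR}, and Sec.~\ref{sec:examples} discusses examples.

\section{Zero-Error Source Coding With Side Information}\label{sec:source}

\subsection{Definitions and Results from the Literature}

Graphs are finite, simple and nonempty, and logarithms are in base $2$. A \emph{probabilistic graph} $\bG=(G,P_X)$ is a graph together with a distribution on its vertex set $\mc{X}$. Vertices of probability zero are allowed.

\begin{definition}[AND product $\wedge$, disjoint union $\sqcup$]
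Let $\bG_a=(G_a,P_{X_a})$, $a\in\mc{A}$, be a finite family of probabilistic graphs with vertex sets $\mc{X}_a$.
\begin{itemize}
\item[-] The \emph{AND product} $\bigwedge_a\bG_a$ has vertex set $\prod_a\mc{X}_a$ and distribution $\bigotimes_a P_{X_a}$. Two distinct vertices are adjacent if they are equal or adjacent in every coordinate.
\item[-] Given a distribution $P_A$ on $\mc{A}$, the \emph{disjoint union} $\bigsqcup_a^{P_A}\bG_a$ consists of disjoint copies of the graphs $G_a$, with no edge between them. A vertex $x\in\mc{X}_a$ has probability $P_A(a)P_{X_a}(x)$.
\end{itemize}
The product of $n$ copies of $\bG$ is written $\bG^{\wedge n}$, and $\bG^{\wedge 0}$ is the graph with one vertex.
\end{definition}

\begin{definition}[Complementary graph entropy $\Hb$]
Let $\mc{T}^n_\varepsilon(P_X)$ be the set of typical sequences \cite[Definition~2.8]{CK11}, and let $\chi$ be the chromatic number. Then
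\begin{align}
\Hb(\bG)\doteq\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\chi\big(G^{\wedge n}[\mc{T}^n_\varepsilon(P_X)]\big).
\end{align}
\end{definition}

\begin{definition}[Code, one-shot length $L$]\label{def:L}
A \emph{code} for $\bG$ is a map $\phi$ from $\mc{X}$ to the set $\{0,1\}^*$ of binary words, the empty word included, such that for all adjacent $x,x'$, neither of $\phi(x),\phi(x')$ is a prefix of the other. Equivalently, the two words carry different bits at some position. We set
\begin{align}
L(\bG)\doteq\inf_\phi\;\sum_{x\in\mc{X}}P_X(x)\,|\phi(x)|,
\end{align}
where $|\cdot|$ is the length of a word.
\end{definition}

These are the ``restricted inputs'' codes of \cite{AO96}. The prefix condition is imposed only along edges. This suffices for decoding, since the source symbols compatible with a given side information form a clique. The \emph{chromatic entropy} $H_\chi(\bG)$ is the minimum of $H(c(X))$ over the proper colorings $c$ of $G$, where $X\sim P_X$.

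\begin{theorem}[{from \cite[Lemma~6]{AO96} and \cite[Theorem~1]{Koulgi03}}]\label{th:coding}
Every probabilistic graph satisfies
\begin{align}
\Hb(\bG)=\lim_{n\to\infty}\frac1n L(\bG^{\wedge n})=\lim_{n\to\infty}\frac1n H_\chi(\bG^{\wedge n}).\label{eq:coding}
\end{align}
\end{theorem}

This coding theorem is the only result on $\Hb$ that our proof uses. The proof in \cite{CLR} starts from it too, in the form involving $H_\chi$. For completeness, App.~\ref{app:L} recalls why the two limits agree.

\subsection{Problem Statement and Main Result}

We fix a finite family $(\bG_a)_{a\in\mc{A}}$ and a distribution $P_A$ on $\mc{A}$, with smallest value $p_{\min}$ and largest value $p_{\max}$. We write
\begin{align}
\bW\doteq\bigwedge_{a\in\mc{A}}\bG_a,\qquad \bU\doteq\bigsqcup_{a\in\mc{A}}^{P_A}\bG_a,
\end{align}
and we define the \emph{additivity gaps}
\begin{align}
D_\wedge&\doteq\sum_{a\in\mc{A}}\Hb(\bG_a)-\Hb(\bW),\\
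D_\sqcup&\doteq\sum_{a\in\mc{A}}P_A(a)\Hb(\bG_a)-\Hb(\bU).
\end{align}

\begin{theorem}[Comparison of the gaps for $\wedge$ and for $\sqcup$]\label{th:main}
For every finite family of probabilistic graphs and every $P_A$,
\begin{align}
p_{\min}D_\wedge\le D_\sqcup\le p_{\max}D_\wedge,\label{eq:main}
\end{align}
and both gaps are nonnegative. In particular, if $P_A$ has full support, then
\begin{align}
&\Hb\bigg(\bigwedge_{a\in\mc{A}}\bG_a\bigg)=\sum_{a\in\mc{A}}\Hb(\bG_a)\nonumber\\
\Longleftrightarrow\;\;&\Hb\bigg(\bigsqcup_{a\in\mc{A}}^{P_A}\bG_a\bigg)=\sum_{a\in\mc{A}}P_A(a)\Hb(\bG_a).\label{eq:equiv}
\end{align}
\end{theorem}

The equivalence \eqref{eq:equiv} is \cite[Theorem~3]{CLR}, with the same hypotheses.

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We need two elementary properties of $L$.

\begin{lemma}\label{lem:L}
For all probabilistic graphs and all weights,
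\begin{align}
L\Big(\textstyle\bigsqcup_{a}^{P_A}\bG_a\Big)&=\textstyle\sum_{a}P_A(a)L(\bG_a),\label{eq:Lsum}\\
L(\bG\wedge\bG')&\le L(\bG)+L(\bG').\label{eq:Lprod}
\end{align}
\end{lemma}

\begin{proof}
No edge joins two parts of the union, so a code for the union is an arbitrary choice of one code for each part. This gives \eqref{eq:Lsum}.

For \eqref{eq:Lprod}, take codes $\phi,\phi'$ for $\bG,\bG'$ and assign the concatenation $\phi(x)\phi'(x')$ to $(x,x')$. Let $(x,x')$ and $(z,z')$ be adjacent. If $x\ne z$, then $x,z$ are adjacent, and $\phi(x),\phi(z)$ already differ at some position. If $x=z$, then $x',z'$ are adjacent, and a common prefix is followed by two words that differ at some position. So the concatenation is a code.
\end{proof}

We turn to the theorem. Draw $A_1,\dots,A_n$ i.i.d. from $P_A$, let $N_a$ count the indices $t$ with $A_t=a$, and set
\begin{align}
\bB\doteq\bigwedge_{a}\bG_a^{\wedge N_a},\quad m\doteq\min_a N_a,\quad M\doteq\max_a N_a.
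\end{align}

\textbf{(Expansion)} Two vertices of $\bU^{\wedge n}$ are not adjacent if, in some coordinate, they lie in different parts of $\bU$. Hence $\bU^{\wedge n}$ is the disjoint union of the products $\bG_{a_1}\wedge\dots\wedge\bG_{a_n}$, with weights $P_A(a_1)\cdots P_A(a_n)$. The order of the factors does not affect $L$, so \eqref{eq:Lsum} gives
\begin{align}
L(\bU^{\wedge n})=\E\,L(\bB).\label{eq:expand}
\end{align}

\textbf{(Cutting and padding)} Up to the order of the factors, see Fig.~\ref{fig:cut},
\begin{align}
\bB&=\bW^{\wedge m}\wedge\textstyle\bigwedge_a\bG_a^{\wedge(N_a-m)},\\
\bW^{\wedge M}&=\bB\wedge\textstyle\bigwedge_a\bG_a^{\wedge(M-N_a)}.
\end{align}
Applying \eqref{eq:Lprod} to these two identities, we obtain
\begin{align}
L(\bB)&\le L(\bW^{\wedge m})+\textstyle\sum_a L\big(\bG_a^{\wedge(N_a-m)}\big),\label{eq:cut}\\
L(\bB)&\ge L(\bW^{\wedge M})-\textstyle\sum_a L\big(\bG_a^{\wedge(M-N_a)}\big).\label{eq:pad}
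\end{align}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.5]
\foreach \i/\h in {1/2,2/4,3/3}{
 \draw[fill=black!35] (\i,0) rectangle (\i+1,2);
 \draw[fill=black!10] (\i,2) rectangle (\i+1,\h);
 \draw[dashed] (\i,\h) rectangle (\i+1,4);
 \node at (\i+0.5,-0.6) {$\bG_{\i}$};
}
\node[left] at (1,2) {$m$};
\node[left] at (1,4) {$M$};
\end{tikzpicture}
\caption{The shaded columns, of heights $N_a$, are the factors of $\bB$. The dark rectangle is $\bW^{\wedge m}$ and the full rectangle is $\bW^{\wedge M}$.}
\label{fig:cut}
\end{figure}

\textbf{(Limit)} Each term on the right of \eqref{eq:cut} and \eqref{eq:pad} has the form $L(\bG^{\wedge K})$, for a fixed $\bG$ and a random integer $0\le K\le n$. By Theorem~\ref{th:coding}, for every $\varepsilon>0$ there is a constant $c$ such that $|L(\bG^{\wedge k})-k\Hb(\bG)|\le\varepsilon k+c$ for all $k\ge0$. Therefore
\begin{align}
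\E\,L(\bG^{\wedge K})=\Hb(\bG)\,\E[K]+o(n).
\end{align}
We have $\E[N_a]=nP_A(a)$. The law of large numbers and bounded convergence give $\E[m]/n\to p_{\min}$ and $\E[M]/n\to p_{\max}$. We take expectations in \eqref{eq:cut} and \eqref{eq:pad}, use \eqref{eq:expand}, divide by $n$ and let $n\to\infty$:
\begin{align}
\Hb(\bU)&\le p_{\min}\Hb(\bW)+\textstyle\sum_a\big(P_A(a)-p_{\min}\big)\Hb(\bG_a),\\
\Hb(\bU)&\ge p_{\max}\Hb(\bW)-\textstyle\sum_a\big(p_{\max}-P_A(a)\big)\Hb(\bG_a).
\end{align}
The first line is $p_{\min}D_\wedge\le D_\sqcup$, and the second is $D_\sqcup\le p_{\max}D_\wedge$.

Finally, \eqref{eq:Lprod} gives $L(\bW^{\wedge n})\le\sum_aL(\bG_a^{\wedge n})$, so $D_\wedge\ge0$, and then $D_\sqcup\ge0$ by \eqref{eq:main}. If $p_{\min}>0$, then \eqref{eq:main} shows that $D_\wedge=0$ if and only if $D_\sqcup=0$, which is \eqref{eq:equiv}. \hfill$\square$

\subsection{Consequences}

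The identity for rational weights in \cite[Lemma~2]{CLR}, which is a step of the original proof, now follows from the theorem. So does \cite[Corollary~1]{CLR}.

\begin{corollary}\label{cor:type}
If $P_A(a)=k_a/k$ with integers $k_a\ge0$ and $k\ge1$, then
\begin{align}
\Hb(\bU)=\frac1k\,\Hb\bigg(\bigwedge_{a\in\mc{A}}\bG_a^{\wedge k_a}\bigg).\label{eq:type}
\end{align}
Moreover, if the equalities in \eqref{eq:equiv} hold for a family, they hold for all its nonempty subfamilies, with any weights.
\end{corollary}

\begin{proof}
For uniform weights the two bounds in \eqref{eq:main} coincide, which gives $\Hb(\bU)=\Hb(\bW)/|\mc{A}|$. We apply this to the family of size $k$ in which $\bG_a$ is repeated $k_a$ times. By \eqref{eq:expand} and Theorem~\ref{th:coding}, its uniform union has the same $\Hb$ as $\bU$, and \eqref{eq:type} follows. For the second claim, $\Hb$ is subadditive for $\wedge$, so removing graphs from the family cannot increase $D_\wedge$.
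\end{proof}

\section{Zero-Error Channel Coding}\label{sec:channel}

\subsection{Results from the Literature}

Let $\alpha$ be the independence number. The zero-error capacity \cite{Shannon56} and the capacity relative to a distribution \cite{CK81} are
\begin{align}
C_0(G)&\doteq\lim_{n\to\infty}\frac1n\log\alpha(G^{\wedge n}),\\
C(G,P_X)&\doteq\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\alpha\big(G^{\wedge n}[\mc{T}^n_\varepsilon(P_X)]\big).
\end{align}

\begin{theorem}[{from \cite[Lemma~1]{Marton93} and \cite[equation~(11.2)]{CK11}}]\label{th:marton}
For every graph $G$ and every distribution $P_X$ on its vertices,
\begin{align}
C(G,P_X)&=H(P_X)-\Hb(G,P_X),\label{eq:marton}\\
C_0(G)&=\max_{Q_X}C(G,Q_X).\label{eq:max}
\end{align}
\end{theorem}

We denote by $\mc{P}^\star(G)$ the set of maximizers in \eqref{eq:max}, and by $W$ and $U$ the graphs underlying $\bW$ and $\bU$.

\subsection{Additivity of $C$ and of $C_0$}

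The additivity gaps of $C$ are those of $\Hb$. By Theorem~\ref{th:main}, the next statement therefore contains \cite[Proposition~5]{CLR}.

\begin{proposition}\label{prop:C}
For every finite family of probabilistic graphs and every $P_A$,
\begin{align}
C(\bW)&=\textstyle\sum_aC(\bG_a)+D_\wedge,\label{eq:CW}\\
C(\bU)&=H(P_A)+\textstyle\sum_aP_A(a)C(\bG_a)+D_\sqcup.\label{eq:CU}
\end{align}
If $P_A$ has full support, $C$ and $\Hb$ are thus additive for both operations or for neither.
\end{proposition}

\begin{proof}
The distribution of $\bW$ has entropy $\sum_aH(P_{X_a})$, and that of $\bU$ has entropy $H(P_A)+\sum_aP_A(a)H(P_{X_a})$. It remains to substitute \eqref{eq:marton}.
\end{proof}

To pass to $C_0$, let $Z\doteq\sum_a2^{C_0(G_a)}$ and $P_A^\star(a)\doteq2^{C_0(G_a)}/Z$.

\begin{theorem}[{\cite[Theorems~9 and 10]{CLR}}]\label{th:C0}
Let $(G_a)_{a\in\mc{A}}$ be a finite family of graphs.
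\begin{itemize}
\item[(i)] $C_0(W)=\sum_aC_0(G_a)$ if and only if some $P\in\mc{P}^\star(W)$, with marginals $P_{X_a}$, satisfies
\begin{align}
C(W,P)=\textstyle\sum_aC(G_a,P_{X_a}).
\end{align}
Every such $P$ has $P_{X_a}\in\mc{P}^\star(G_a)$ for all $a$, and one of them is a product distribution.
\item[(ii)] $C_0(U)=\log Z$ if and only if some distribution $P=\sum_aP_A(a)P_{X_a}$ in $\mc{P}^\star(U)$ satisfies
\begin{align}
C(U,P)=H(P_A)+\textstyle\sum_aP_A(a)C(G_a,P_{X_a}).
\end{align}
Every such $P$ has $P_A=P_A^\star$ and $P_{X_a}\in\mc{P}^\star(G_a)$ for all $a$.
\end{itemize}
\end{theorem}

Each part follows from one chain of inequalities, given in App.~\ref{app:C0}. The two conditions on $C_0$ are themselves equivalent by \cite{WZ} and \cite[Theorems~2 and 3]{Schrijver23}. With Theorem~\ref{th:main} and Proposition~\ref{prop:C}, this accounts for every equivalence in \cite[Fig.~3]{CLR}.

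\begin{remark}\label{rem:dual}
The bound \eqref{eq:main} can also be deduced from duality. By \cite{Vrana21}, $C(\bG)=\min_FF(\bG)$, where $F$ ranges over the logarithmic probabilistic refinements of the points of the asymptotic spectrum of graphs. Each such $F$ satisfies \eqref{eq:CW} and \eqref{eq:CU} with zero gap. With $\delta_a(F)\doteq F(\bG_a)-C(\bG_a)\ge0$, it follows that $D_\wedge=\min_F\sum_a\delta_a(F)$ and $D_\sqcup=\min_F\sum_aP_A(a)\delta_a(F)$, which implies \eqref{eq:main}. This derivation depends on the duality theorem of \cite{Zuiddam19} and on the construction of the refinements, both of which Sec.~\ref{sec:proof} avoids.
\end{remark}

\section{Examples and Tightness of the Bounds}\label{sec:examples}

\subsection{Perfect Graphs}

We first recall the main application in \cite{CLR}. On perfect graphs, $\Hb$ equals the K\"{o}rner graph entropy $H_\kappa$ \cite[Corollary~12]{CKLMS90}, and $H_\kappa$ is additive for every disjoint union \cite[Corollary~3.4]{Simonyi95}. If all the $G_a$ are perfect, so is $U$, and hence $D_\sqcup=0$. Theorem~\ref{th:main} then gives $\Hb(\bW)=\sum_aH_\kappa(\bG_a)$, although $W$ need not be perfect.

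\subsection{The Schl\"{a}fli Graph}

Let $\bG_1$ and $\bG_2$ be the Schl\"{a}fli graph and its complement, with uniform distributions. Using the bound of Haemers \cite{Haemers79}, it is shown in \cite[Theorem~16]{CLR} that $D_\wedge>0$ for this pair. We add the one-vertex graph $\bG_3$, which leaves $D_\wedge$ unchanged, and we take $P_A=(s,s,1-2s)$ with $s=j/k\in(0,\frac12)$. Then
\begin{align}
\Hb(\bU)=\tfrac1k\Hb\big((\bG_1\wedge\bG_2)^{\wedge j}\big)=s\,\Hb(\bW),
\end{align}
where the first equality comes from \eqref{eq:type} and the second from \eqref{eq:coding}. Hence $D_\sqcup=sD_\wedge$. The lower bound in \eqref{eq:main} is attained for $P_A=(\frac14,\frac14,\frac12)$, and the upper bound is attained for $P_A=(\frac25,\frac25,\frac15)$. In each case the other bound is strict.

\section{Conclusion}

The equivalence between the two additivity properties of $\Hb$ follows from the additivity of the one-shot length for $\sqcup$, its subadditivity for $\wedge$, and the law of large numbers. The argument also shows that the two gaps are comparable, with explicit constants. We leave one question open.
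\begin{itemize}
\item[-] For two graphs with weights $(s,1-s)$, $s\le\frac12$, Theorem~\ref{th:main} places $D_\sqcup$ between $sD_\wedge$ and $(1-s)D_\wedge$. Which functions of $s$ occur, and which one corresponds to the Schl\"{a}fli graph and its complement?
\end{itemize}

\appendices

\section{The Two Limits in Theorem~\ref{th:coding}}\label{app:L}

The following comparison is due to Alon and Orlitsky \cite{AO96}. A Huffman code for the colors of an optimal coloring is a code in the sense of Definition~\ref{def:L}, so $L(\bG)\le H_\chi(\bG)+1$.

Conversely, every code $\phi$ is a proper coloring. Let $\Lambda\doteq|\phi(X)|$ and $\mu\doteq\E[\Lambda]$. We have
\begin{align}
H_\chi(\bG)&\le H(\phi(X))\le\mu+H(\Lambda)\label{eq:A1}\\
&\le\mu+\log\big(e(1+\mu)\big),\label{eq:A2}
\end{align}
where \eqref{eq:A1} holds because there are $2^l$ words of length $l$, and \eqref{eq:A2} holds because the geometric distribution maximizes the entropy on $\{0,1,\dots\}$ for a given mean. Since $L(\bG^{\wedge n})\le nL(\bG)$, the quantities $L(\bG^{\wedge n})$ and $H_\chi(\bG^{\wedge n})$ differ by $O(\log n)$.

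\section{Proof of Theorem~\ref{th:C0}}\label{app:C0}

We follow the argument of \cite{CLR} in condensed form. Fix $P^\star_{X_a}\in\mc{P}^\star(G_a)$ for each $a$.

\textbf{(Product)} For every distribution $P$ on the vertices of $W$, with marginals $P_{X_a}$,
\begin{align}
C_0(W)&\ge C\big(W,\textstyle\bigotimes_aP^\star_{X_a}\big)\label{eq:B1}\\
&\ge\textstyle\sum_aC_0(G_a)\label{eq:B2}\\
&\ge\textstyle\sum_aC(G_a,P_{X_a}),\label{eq:B3}
\end{align}
where \eqref{eq:B1} and \eqref{eq:B3} come from \eqref{eq:max}, and \eqref{eq:B2} from \eqref{eq:CW} and $D_\wedge\ge0$. If $C_0$ is additive, then \eqref{eq:B1} and \eqref{eq:B2} are equalities, and $\bigotimes_aP^\star_{X_a}$ has the required property. Conversely, if $P$ has this property, the two ends of the chain are equal. Then $C_0$ is additive, and equality in \eqref{eq:B3} forces $P_{X_a}\in\mc{P}^\star(G_a)$ for all $a$.

\textbf{(Union)} Every distribution $Q$ on $\mc{A}$ satisfies
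\begin{align}
H(Q)+\textstyle\sum_aQ(a)C_0(G_a)=\log Z-D_{\mathrm{KL}}(Q\|P_A^\star),\label{eq:KL}
\end{align}
where $D_{\mathrm{KL}}$ is the relative entropy. For every distribution $P=\sum_aP_A(a)P_{X_a}$ on the vertices of $U$,
\begin{align}
C_0(U)&\ge C\big(U,\textstyle\sum_aP_A^\star(a)P^\star_{X_a}\big)\label{eq:C1}\\
&\ge\log Z\label{eq:C2}\\
&\ge H(P_A)+\textstyle\sum_aP_A(a)C_0(G_a)\label{eq:C3}\\
&\ge H(P_A)+\textstyle\sum_aP_A(a)C(G_a,P_{X_a}),\label{eq:C4}
\end{align}
where \eqref{eq:C1} and \eqref{eq:C4} come from \eqref{eq:max}; \eqref{eq:C2} from \eqref{eq:CU}, $D_\sqcup\ge0$ and \eqref{eq:KL} with $Q=P_A^\star$; and \eqref{eq:C3} from \eqref{eq:KL} with $Q=P_A$. If $C_0(U)=\log Z$, then \eqref{eq:C1} and \eqref{eq:C2} are equalities, and $\sum_aP_A^\star(a)P^\star_{X_a}$ has the required property. Conversely, if $P$ has this property, the whole chain consists of equalities, so $C_0(U)=\log Z$. Equality in \eqref{eq:C3} gives $P_A=P_A^\star$. As $P_A^\star$ has full support, equality in \eqref{eq:C4} gives $P_{X_a}\in\mc{P}^\star(G_a)$ for all $a$. \hfill$\square$

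\begin{thebibliography}{99}

\bibitem{Shannon56}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.

\bibitem{Witsenhausen76}
H.~S. Witsenhausen, ``The zero-error side information problem and chromatic numbers,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~5, pp.~592--593, 1976.

\bibitem{AO96}
N.~Alon and A.~Orlitsky, ``Source coding and graph entropies,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp.~1329--1339, 1996.

\bibitem{Koulgi03}
P.~Koulgi, E.~Tuncel, S.~L. Regunathan, and K.~Rose, ``On zero-error source coding with decoder side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~1, pp.~99--111, 2003.

\bibitem{KL73}
J.~K\"{o}rner and G.~Longo, ``Two-step encoding for finite sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp.~778--782, 1973.

\bibitem{CLR}
N.~Charpenay, M.~Le~Treust, and A.~Roumy, ``On the additivity of optimal rates for independent zero-error source and channel problems,'' arXiv:2407.02281.

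\bibitem{CLR23}
N.~Charpenay, M.~Le~Treust, and A.~Roumy, ``Complementary graph entropy, AND product, and disjoint union of graphs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2023, arXiv:2305.01459.

\bibitem{Tuncel09}
E.~Tuncel, J.~Nayak, P.~Koulgi, and K.~Rose, ``On complementary graph entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, pp.~2537--2546, 2009.

\bibitem{WZ}
A.~Wigderson and J.~Zuiddam, ``Asymptotic spectra: Theory, applications and extensions,'' manuscript, 2023.

\bibitem{Schrijver23}
A.~Schrijver, ``On the Shannon capacity of sums and products of graphs,'' \emph{Indag. Math.}, vol.~34, 2023, arXiv:2204.06853.

\bibitem{LS}
N.~Lavi and I.~Sason, ``Advances in the Shannon capacity of graphs,'' \emph{AIMS Mathematics}, vol.~11, 2026, arXiv:2509.24600.

\bibitem{Vrana21}
P.~Vrana, ``Probabilistic refinement of the asymptotic spectrum of graphs,'' \emph{Combinatorica}, vol.~41, 2021, arXiv:1903.01857.

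\bibitem{Zuiddam19}
J.~Zuiddam, ``The asymptotic spectrum of graphs and the Shannon capacity,'' \emph{Combinatorica}, vol.~39, 2019, arXiv:1807.00169.

\bibitem{CK11}
I.~Csisz\'{a}r and J.~K\"{o}rner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{CK81}
I.~Csisz\'{a}r and J.~K\"{o}rner, ``On the capacity of the arbitrarily varying channel for maximum probability of error,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~57, pp.~87--101, 1981.

\bibitem{Marton93}
K.~Marton, ``On the Shannon capacity of probabilistic graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~57, no.~2, pp.~183--195, 1993.

\bibitem{CKLMS90}
I.~Csisz\'{a}r, J.~K\"{o}rner, L.~Lov\'{a}sz, K.~Marton, and G.~Simonyi, ``Entropy splitting for antiblocking corners and perfect graphs,'' \emph{Combinatorica}, vol.~10, no.~1, pp.~27--40, 1990.

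\bibitem{Simonyi95}
G.~Simonyi, ``Graph entropy: A survey,'' in \emph{Combinatorial Optimization}, DIMACS Series, vol.~20, pp.~399--441, 1995.

\bibitem{Haemers79}
W.~Haemers, ``On some problems of Lov\'{a}sz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~231--232, 1979.

\end{thebibliography}

\end{document}
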